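\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Distinguishing ARCH effects from an arbitrary time-varying variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of telling ARCH effects from a time-varying variance is considered for autoregressive series. Available tests need a regular variance path. We leave the path unrestricted and constrain only the shape of the innovation law. A test valid at every sample size is constructed. It is consistent against every stationary ARCH($\infty$) process that a valid test can detect. These processes are then identified for the usual innovation laws. Finite order ARCH processes with integrable innovations are always detectable, as are GARCH processes with light-tailed innovations. With Student $t_\nu$ innovations, and normal variance mixtures under the null, there is exactly one exception: the GARCH(1,1) process with $\beta=(\nu-2)\alpha$, possibly at a seasonal lag. It is a mixture of independent Gaussian sequences with deterministic variances, so no test has power against it. Sharp local results are also given. Against Gaussian ARCH(1) alternatives the best efficiency is $71\%$ of that of an oracle if the null innovations are normal variance mixtures. If they are only symmetric and unimodal, the detection threshold for the ARCH coefficient is $1/(2\log n)$.
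\end{abstract}

\noindent\textbf{Keywords:} ARCH effects; Complete monotonicity; Identification; Power envelope; Scale mixtures; Time-varying variance.

\section{Introduction}

Large values of economic time series come in clusters, and two explanations of this fact compete. In the ARCH and GARCH models of Engle (1982) and Bollerslev (1986) a large shock raises the variance of the following ones. Alternatively the shocks are independent, and their variance changes for reasons of its own. Diebold (1986), Lamoureux and Lastrapes (1990) and Mikosch and St\u{a}ric\u{a} (2004) pointed out that such changes are easily mistaken for persistent GARCH effects. St\u{a}ric\u{a} and Granger (2005) described stock returns with no ARCH effects at all.

Patilea and Ra\"{\i}ssi (2014) proved that the classical ARCH tests reject spuriously when the variance is not constant. They corrected these tests with a kernel estimator of a piecewise Lipschitz variance function. Related procedures are due to Truquet (2017) and to Chronopoulos, Giraitis and Kapetanios (2022). All of them separate the two explanations by their time scale, the exogenous variance being slow. A rejection can therefore be blamed on a variance that is rougher than was assumed. The underlying question is left open: can the data rule out \emph{every} variance path?

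One may expect a negative answer, since an unrestricted path has as many parameters as there are observations. However, if $u_1$ and $u_2$ are independent centered normal variables with variances $h_1^2$ and $h_2^2$, then
\begin{equation}\label{idea}
E(u_1^4+u_2^4-6u_1^2u_2^2)=3(h_1^2-h_2^2)^2\geq0,
\end{equation}
while this expectation is negative for a Gaussian ARCH(1) process with a small coefficient. Feedback can thus make successive values more alike than any variance path can.

In this paper we determine how far this observation goes. The variance path and the autoregressive parameters are arbitrary under the null hypothesis. The innovations belong to a shape class, such as the symmetric unimodal laws or the normal variance mixtures. We first prove a dichotomy. Either an ARCH($\infty$) process is exactly a mixture of null models, and then no test has power at any sample size, or one fixed test detects it with probability tending to one. Our main result says which case occurs for the usual models. In particular the Student GARCH(1,1) model of Bollerslev (1987) can be distinguished from all Gaussian models with time-varying variance if and only if $\beta\neq(\nu-2)\alpha$. Apart from seasonal copies of this exception, every Student ARCH($\infty$) model can be distinguished. We then obtain the exact cost of leaving the variance unrestricted, in the form of a local power envelope and of a sharp detection threshold.

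The closest antecedent of the exceptional case is the local scale model of Smith and Miller (1986) and Shephard (1994). Its exogenous variance yields Student forecasts that follow a GARCH recursion without intercept, and it is not stationary. Pitt and Walker (2005) gave latent variable forms of stationary ARCH-type models, in which the latent variance is drawn given past observations. Wang (2002) showed that a parametric GARCH experiment is not equivalent to its diffusion limit. To our knowledge the stationary equivalence, its converse and the local results below are new. Several tools are borrowed. The link between testability and convex hulls goes back to Le Cam and Kraft (1955); see Larsson, Ramdas and Ruf (2026). The autoregressive parameters are removed as in Berger and Boos (1994). Random nuisance perturbations of order $n^{-1/4}$ are a familiar device for lower bounds (Wang, Brown, Cai and Levine, 2008). Two positivity arguments are in the spirit of Scott and Sokal (2005, 2014).

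Section \ref{S2} states the hypotheses. The general test and the dichotomy are given in Section \ref{S3}, and the classification of ARCH processes in Section \ref{S4}. Local power is studied in Section \ref{S5}. Section \ref{S6} evaluates the formulas in some examples. All proofs are in the Appendix.

\section{An unrestricted specification of the variance}\label{S2}

We observe $x_{1-p},\dots,x_n$, with $n\geq3$, from the model
\begin{equation}\label{AR}
x_t=\theta_0'\ux_{t-1}+u_t,\qquad \ux_{t-1}=(x_{t-1},\dots,x_{t-p})',
\end{equation}
and we write $u_t(\theta)=x_t-\theta'\ux_{t-1}$. Let $F$ be a symmetric law with no atom at zero. The null hypothesis is
$$H_0(F):\quad u_t=h_t\zeta_t\ \ (1\leq t\leq n),\qquad \zeta_t\text{ iid with law }F,$$
where $(h_1,\dots,h_n)\in[0,\infty)^n$, $\theta_0\in\R^p$ and the initial values are arbitrary constants. A test has level $\upsilon\in(0,1/2)$ if the supremum of its rejection probability over $H_0(F)$ is at most $\upsilon$. It has asymptotic level $\upsilon$ if the upper limit of this supremum is at most $\upsilon$.

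By conditioning, the level is retained when $(h_t)$ is random and independent of $(\zeta_t)$. Hence $F$ need not be the true innovation law, and two choices are of special interest.
\begin{itemize}
\item $F=U$, the uniform law on $[-1,1]$. By Khintchine's theorem, all independent symmetric unimodal errors are then covered. Their shape may change with $t$.
\item $F=N$, the standard normal law. All normal variance mixtures are then covered, including the Student, Laplace, logistic and symmetric stable laws.
\end{itemize}
In both cases stochastic volatility that is independent of the innovations also belongs to the null. Some restriction on the shape is unavoidable. If $\zeta_t=\pm1$, then $|u_t|=h_t$ is arbitrary and nothing can be tested about $(u_t^2)$. This restriction is what we pay for dropping smoothness.

Let $\M_d(F)$ be the set of laws of $(H_1\zeta_1,\dots,H_d\zeta_d)$, where $H$ is any random vector in $[0,\infty)^d$ independent of $\zeta$. A stationary process is called an \emph{$F$-mixture} if, for every $d$, the law of $d$ consecutive values belongs to $\M_d(F)$. Note that $\M_d(N)\subset\M_d(U)$. The alternatives are described next.

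\medskip
\noindent\textbf{Assumption A1:} (i) The $\epsilon_t$ are iid and symmetric with no atom at zero. The coefficients $b_k\geq0$ are such that
\begin{equation}\label{volt}
\sigma_t^2=1+\sum_{l\geq1}\ \sum_{k_1,\dots,k_l\geq1}b_{k_1}\cdots b_{k_l}\,\epsilon_{t-k_1}^2\cdots\epsilon_{t-k_1-\dots-k_l}^2
\end{equation}
is finite, and $\bar u_t=\sigma_t\epsilon_t$ satisfies $E\log^+|\bar u_t|<\infty$.

(ii) For $t\leq n$, the errors are given by the solution, obtained by iteration, of
\begin{equation}\label{alt}
u_t=\tilde h_t\epsilon_t,\qquad \tilde h_t^2=g^2(t/n)+\sum_{k\geq1}b_ku_{t-k}^2 .
\end{equation}
The function $g\geq0$ is bounded on $(-\infty,1]$, and is continuous and positive at some point $r_0\in(0,1)$.

(iii) The autoregressive polynomial has no root in the closed unit disc, and $(x_t)$ is the causal solution of (\ref{AR}).
\medskip

Thus $(\bar u_t)$ is the stationary ARCH($\infty$) process with $\sigma_t^2=1+\sum_kb_k\bar u_{t-k}^2$. Condition (i) holds if $E\epsilon_t^2\sum_kb_k<1$. It also holds, after scaling, for every strictly stationary GARCH process with symmetric innovations of finite variance and no atom at zero, IGARCH included (Francq and Zako\"{\i}an, 2010, Chapter 2). With finitely many $b_k$, (\ref{alt}) is the alternative of Patilea and Ra\"{\i}ssi (2014).

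\section{A test valid for every variance path}\label{S3}

All our tests treat $\theta_0$ in the same way. Define
$$M_n(\theta)=\sum_{t=1}^n\tanh\{u_t(\theta)\}\frac{\ux_{t-1}}{1+|\ux_{t-1}|},\qquad
\C_n=\{\theta:\ |M_n(\theta)|^2\leq 2\upsilon^{-1}n\log n\}.$$
Under $H_0(F)$, $M_n(\theta_0)$ is a sum of martingale differences of norm at most one. Markov's inequality gives
\begin{equation}\label{cover}
P(\theta_0\notin\C_n)\leq\upsilon/(2\log n)\leq\upsilon/2 .
\end{equation}
A test is specified by a rule for \emph{discarding} a value $\theta$. It rejects $H_0(F)$ when every $\theta\in\C_n$ is discarded.

Our first rule checks all the inequalities of the type (\ref{idea}). For each $d$, let $\mathcal D_d$ be a countable set of Lipschitz functions that is dense in the unit ball of $C_0(\R^d)$, the continuous functions vanishing at infinity. For $\psi\in\mathcal D_d$ put
$$\mu(\psi)=\sup_{h\in[0,\infty)^d}E\psi(h_1\zeta_1,\dots,h_d\zeta_d).$$
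Enumerate as $(d_i,\psi_i,I_i)$, $i\geq1$, the triples in which $\psi_i\in\mathcal D_{d_i}$ and $I_i\subset(0,1)$ is an open interval with rational endpoints. Let $\mathcal T_i=\{t:t/n\in I_i,\ t+d_i-1\leq n\}$, $J_i=\lfloor|\mathcal T_i|/d_i\rfloor$ and
$$T_i(\theta)=\frac1{|\mathcal T_i|}\sum_{t\in\mathcal T_i}\psi_i\{u_t(\theta),\dots,u_{t+d_i-1}(\theta)\}-\mu(\psi_i).$$
We discard $\theta$ if
\begin{equation}\label{rule1}
T_i(\theta)>\{2J_i^{-1}\log(2^{i+1}/\upsilon)\}^{1/2}\quad\text{for some $i$ with }J_i\geq1 .
\end{equation}
Since $T_i\leq2$, only finitely many $i$ have to be checked.

\begin{prop}\label{P1}
(a) The test (\ref{rule1}) has level $\upsilon$ for $H_0(F)$, for every $n$.

(b) If Assumption A1 holds and $(\bar u_t)$ is not an $F$-mixture, the power of this test tends to one.

(c) If Assumption A1 holds with constant $g$ and $(\bar u_t)$ is an $F$-mixture, then for every $n$, every test of level $\upsilon$ for $H_0(F)$ has power at most $\upsilon$.
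\end{prop}

Among stationary alternatives, the test therefore detects everything that can be detected. It remains to find which ARCH processes are mixtures.

\section{The ARCH processes that a variance path can imitate}\label{S4}

The following classification is our main result.

\begin{prop}\label{P2}
Suppose that Assumption A1(i) holds and that some $b_k$ is positive.

(a) Suppose that $\epsilon_t$ has moments of all orders, or that $E|\epsilon_t|<\infty$ and only finitely many $b_k$ are positive. Then $(\bar u_t)$ is not a $U$-mixture, and hence not an $N$-mixture.

(b) Let $\epsilon_t$ be a Student variable with $\nu>2$ degrees of freedom, scaled to unit variance. Then $(\bar u_t)$ is an $N$-mixture if and only if, for some $j\geq1$, $\omega>0$ and $\alpha>0$,
\begin{equation}\label{line}
\sigma_t^2=\omega+\alpha\bar u_{t-j}^2+\beta\sigma_{t-j}^2\qquad\text{with}\quad\beta=(\nu-2)\alpha .
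\end{equation}

(c) If $\epsilon_t$ is symmetric stable with index in $(1,2]$, then $(\bar u_t)$ is not an $N$-mixture.

(d) If $F$ is the law of $\epsilon_t$ and $|\epsilon_t|$ is not constant, then $(\bar u_t)$ is not an $F$-mixture.
\end{prop}

By part (a) and Proposition \ref{P1}, the AR($p$)--ARCH($m$) testing problem can be solved with no condition on the null variance. The test with $F=U$ is valid for all variance paths and all symmetric unimodal innovations. It is consistent against every ARCH($m$) alternative in Assumption A1 with integrable innovations. It is also consistent against GARCH alternatives with normal, generalized error or normal inverse Gaussian innovations.

Part (b) shows that the usual heavy-tailed model behaves differently. Under (\ref{line}), a stationary GARCH sample can be generated by first drawing the whole variance path and then drawing independent normal variables. In this representation the shocks have no effect on later variances. The choice between GARCH and a time-varying variance then cannot be made from any amount of data. For every other Student ARCH($\infty$) process it can be made consistently. By part (d), the obstacle comes from not knowing the innovation law.

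We do not classify infinite order processes with other heavy-tailed innovations, nor Student GARCH processes under $H_0(U)$. Proposition \ref{P1} still applies to them.

\section{Local power}\label{S5}

The test (\ref{rule1}) is designed for breadth. We now find the best possible power against weak ARCH effects, in the Gaussian case for which Engle's test was derived.

\medskip
\noindent\textbf{Assumption A2:} Equation (\ref{alt}) holds with standard normal $\epsilon_t$, and A1(iii) holds. The function $g$ vanishes on $(-\infty,0]$. On $(0,1]$ it is piecewise Lipschitz and bounded away from zero.

\subsection{Normal variance mixtures}

Let $b_k=a_k/\sqrt n$, where $a_k\geq0$ and $0<\sum_ka_k<\infty$. Let $\Phi$ be the standard normal distribution function and $z_\upsilon=\Phi^{-1}(1-\upsilon)$. For an oracle who knows $g$ up to a constant factor, the power envelope is $\Phi(\|a\|-z_\upsilon)$, where $\|a\|^2=\sum_ka_k^2$.

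Write $\langle f\rangle=(2\pi)^{-1}\int_{-\pi}^\pi f(\lambda)d\lambda$ and $f_a(\lambda)=2\sum_ka_k\cos k\lambda$. Define $\tau>0$ and $D>0$ by
\begin{equation}\label{D}
\tau=2\langle(f_a-\tau)_+\rangle,\qquad D^2=\tfrac12\langle\min(f_a,\tau)^2\rangle+\tfrac14\tau^2 .
\end{equation}
The first equation has a unique solution, since its right side is continuous, nonincreasing in $\tau$ and positive at zero.

The optimal test uses a bounded version of (\ref{idea}). Fix integers $K>20$ and $L\geq2$, and a number $\gamma>0$. Let $w_k=\langle(\tau-f_a)_+\cos k\lambda\rangle$, and put
$$W=\Pi\,(w_{|s-t|})_{1\leq s,t\leq L}\,\Pi,\qquad \Pi=I_L-L^{-1}\one\one' .$$
This matrix is positive semidefinite and $W\one=0$. For a block $(e_1,\dots,e_K,v_1,\dots,v_L)$, set $\hat h^2=K^{-1}\sum_ie_i^2$ and
$$\psi=-\sum_{s\neq t}W_{st}\cos(\gamma v_s/\hat h)\cos(\gamma v_t/\hat h)-\sum_tW_{tt}\cos(\sqrt2\gamma v_t/\hat h),$$
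with $\psi=0$ if $\hat h=0$. Cut the residuals $u_t(\theta)$ into $J=\lfloor n/(K+L)\rfloor$ consecutive blocks, and let $X_j(\theta)$ be the value of $\psi$ on block $j$. We discard $\theta$ if
\begin{equation}\label{rule2}
\sum_{j=1}^JX_j(\theta)>z_\upsilon\Big\{\sum_{j=1}^JX_j^2(\theta)+J^{3/4}\Big\}^{1/2}.
\end{equation}

\begin{prop}\label{P3}
Suppose that Assumption A2 holds with $b_k=a_k/\sqrt n$.

(a) For any tests of asymptotic level $\upsilon$ for $H_0(N)$, the upper limit of the power is at most $\Phi(D-z_\upsilon)$.

(b) The test (\ref{rule2}) has asymptotic level $\upsilon$ for $H_0(N)$. For every $\eta>0$ one can choose $K,L,\gamma$, independently of $g$ and $\theta_0$, so that the lower limit of its power is at least $\Phi(D-z_\upsilon)-\eta$.
\end{prop}

Hence the rate $n^{-1/2}$ survives when the variance is unrestricted, and the exact Pitman efficiency relative to the oracle is $D^2/\|a\|^2$. The least favorable paths in the proof stay within $O(n^{-1/4})$ of $g$. Allowing such small irregular fluctuations thus costs as much as allowing all paths.

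\subsection{Unimodal innovations}

Under the larger hypothesis $H_0(U)$, weak ARCH effects show only in extreme observations. Put $R_n=2\log n-\sqrt{\log n}$. Among the indices $j\leq n/2$ with $u_{2j}^2(\theta)>R_n$, let $N_0(\theta)$ count those with $|u_{2j-1}(\theta)|\leq1$, and let $N_1(\theta)$ count those with $1<|u_{2j-1}(\theta)|\leq2$. We discard $\theta$ if
\begin{equation}\label{rule3}
N_1(\theta)-N_0(\theta)>[2\log(2/\upsilon)\{N_0(\theta)+N_1(\theta)\}]^{1/2}.
\end{equation}

\begin{prop}\label{P4}
Suppose that Assumption A2 holds with $g=1$ on $(0,1]$, $b_1=c/\log n$ for some $c>0$, and $b_k=0$ for $k\geq2$.

(a) If $c<1/2$, then for any tests of asymptotic level $\upsilon$ for $H_0(U)$, the upper limit of the power is at most $\upsilon$.

(b) The test (\ref{rule3}) has level $\upsilon$ for $H_0(U)$, for every $n$. If $c>1/2$, its power tends to one.
\end{prop}

\section{Numerical illustrations}\label{S6}

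The figures in this section come from the formulas above; no simulations are reported.

The exceptional case (\ref{line}) with $j=1$ contains
$$(\nu,\alpha,\beta)=(10,\,0.11,\,0.88),\quad(12,\,0.09,\,0.90),\quad(20,\,0.052,\,0.936).$$
These processes have finite variance, and their parameters are of the size commonly fitted to daily returns.

For ARCH(1) alternatives, (\ref{D}) gives $\tau=2a_1\cos\lambda_0$, where $\tan\lambda_0-\lambda_0=\pi/2$ and $\lambda_0\approx1.2276$. By (\ref{ident}) below, the efficiency is
$$D^2/a_1^2=1-(\lambda_0-\sin\lambda_0\cos\lambda_0)/\pi\approx0.710 .$$
At the $5\%$ level, an alternative that the oracle detects with probability $80\%$ can be detected with probability $67\%$ by a test that is valid for all variance paths.

Persistence makes the problem harder. For the GARCH direction $a_k=a_1\beta^{k-1}$, the bound (\ref{DL}) below with $c_k=a_1\beta^{k-1}$, $k\geq0$, shows that the efficiency is at most $3(1-\beta^2)/(2\beta^2)$. This is about $0.35$ for $\beta=0.9$, and it tends to zero as $\beta\to1$.

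\section*{References}
\begin{description}
\item[] {\sc Berger, R.L., and Boos, D.D.} (1994) P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} 89, 1012--1016.
\item[] {\sc Bollerslev, T.} (1986) Generalized autoregressive conditional heteroskedasticity. \emph{Journal of Econometrics} 31, 307--327.
\item[] {\sc Bollerslev, T.} (1987) A conditionally heteroskedastic time series model for speculative prices and rates of return. \emph{Review of Economics and Statistics} 69, 542--547.
\item[] {\sc Chronopoulos, I., Giraitis, L., and Kapetanios, G.} (2022) Choosing between persistent and stationary volatility. \emph{Annals of Statistics} 50, 3466--3483.
\item[] {\sc Diebold, F.X.} (1986) Modeling the persistence of conditional variances: a comment. \emph{Econometric Reviews} 5, 51--56.
\item[] {\sc Engle, R.F.} (1982) Autoregressive conditional heteroscedasticity with estimates of the variance of United Kingdom inflation. \emph{Econometrica} 50, 987--1007.
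\item[] {\sc Francq, C., and Zako\"{\i}an, J.-M.} (2010) \emph{GARCH Models}. Wiley.
\item[] {\sc Hoeffding, W.} (1963) Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.
\item[] {\sc Kraft, C.} (1955) Some conditions for consistency and uniform consistency of statistical procedures. \emph{University of California Publications in Statistics} 2, 125--142.
\item[] {\sc Lamoureux, C.G., and Lastrapes, W.D.} (1990) Persistence in variance, structural change, and the GARCH model. \emph{Journal of Business and Economic Statistics} 8, 225--234.
\item[] {\sc Larsson, M., Ramdas, A., and Ruf, J.} (2026) A complete characterization of testable hypotheses. arXiv:2601.05217.
\item[] {\sc Mikosch, T., and St\u{a}ric\u{a}, C.} (2004) Nonstationarities in financial time series, the long-range dependence, and the IGARCH effects. \emph{Review of Economics and Statistics} 86, 378--390.
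\item[] {\sc Patilea, V., and Ra\"{\i}ssi, H.} (2014) Testing second-order dynamics for autoregressive processes in presence of time-varying variance. \emph{Journal of the American Statistical Association} 109, 1099--1111. arXiv:1212.2652.
\item[] {\sc Pitt, M.K., and Walker, S.G.} (2005) Constructing stationary time series models using auxiliary variables with applications. \emph{Journal of the American Statistical Association} 100, 554--564.
\item[] {\sc Scott, A.D., and Sokal, A.D.} (2005) The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{Journal of Statistical Physics} 118, 1151--1261.
\item[] {\sc Scott, A.D., and Sokal, A.D.} (2014) Complete monotonicity for inverse powers of some combinatorially defined polynomials. \emph{Acta Mathematica} 213, 323--392.
\item[] {\sc Shephard, N.} (1994) Local scale models: state space alternative to integrated GARCH processes. \emph{Journal of Econometrics} 60, 181--202.
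\item[] {\sc Smith, R.L., and Miller, J.E.} (1986) A non-Gaussian state space model and application to prediction of records. \emph{Journal of the Royal Statistical Society B} 48, 79--88.
\item[] {\sc St\u{a}ric\u{a}, C., and Granger, C.} (2005) Nonstationarities in stock returns. \emph{Review of Economics and Statistics} 87, 503--522.
\item[] {\sc Truquet, L.} (2017) Parameter stability and semiparametric inference in time varying auto-regressive conditional heteroscedasticity models. \emph{Journal of the Royal Statistical Society B} 79, 1391--1414.
\item[] {\sc van der Vaart, A.W.} (1998) \emph{Asymptotic Statistics}. Cambridge University Press.
\item[] {\sc Wang, L., Brown, L.D., Cai, T.T., and Levine, M.} (2008) Effect of mean on variance function estimation in nonparametric regression. \emph{Annals of Statistics} 36, 646--664.
\item[] {\sc Wang, Y.} (2002) Asymptotic nonequivalence of GARCH models and diffusions. \emph{Annals of Statistics} 30, 754--783.
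\item[] {\sc Widder, D.V.} (1941) \emph{The Laplace Transform}. Princeton University Press.
\end{description}

\section{Appendix}

Below, $C$ denotes a positive constant that may change from line to line. Other notation is local to each subsection.

\subsection{Proof of Proposition \ref{P1}}

We need two lemmas, which are used again later.

\begin{lem}\label{L1}
(a) The set $\M_d(F)$ is convex and weakly closed.

(b) If a law $Q$ on $\R^d$ is not in $\M_d(F)$, then $\int\psi\,dQ>\mu(\psi)$ for some $\psi\in\mathcal D_d$.

(c) If $(\bar u_t)$ is an $F$-mixture, then almost surely, for every $d$, the conditional law of $(\bar u_1,\dots,\bar u_d)$ given $(\bar u_t)_{t\leq0}$ belongs to $\M_d(F)$.
\end{lem}

\begin{proof}
(a) Convexity is clear. Choose $\delta>0$ with $P(|\zeta_t|>\delta)>0$. We have $P(|H_t\zeta_t|>\delta r)\geq P(H_t>r)P(|\zeta_t|>\delta)$. Hence the mixing laws of a weakly convergent sequence in $\M_d(F)$ are tight, and any limit point of them represents the limit.

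(b) The weak-$*$ topology on the unit ball of $C_0(\R^d)^*$ is metrizable, and weak-$*$ convergence of probabilities to a probability is weak convergence. By (a), $Q$ is outside the weak-$*$ closure of $\M_d(F)$. The Hahn--Banach theorem gives $\psi\in C_0(\R^d)$ with $\int\psi\,dQ>\mu(\psi)$. Rescale $\psi$ and approximate it uniformly by an element of $\mathcal D_d$.

(c) Represent $(\bar u_{-k},\dots,\bar u_d)$ as $(H_t\zeta_t)$. Given the coordinates with $t\leq0$, the variables $\zeta_1,\dots,\zeta_d$ are still iid with law $F$ and independent of $H$. So the conditional law given a finite past is in $\M_d(F)$. As $k\to\infty$ these laws converge weakly almost surely, by martingale convergence, and (a) applies.
\end{proof}

\begin{lem}\label{L2}
Suppose that Assumption A1 holds, and let $(\bar x_t)$ be the stationary solution of (\ref{AR}) driven by $(\bar u_t)$.

(a) The variables $x_t$, $t\leq n$, are uniformly tight. Let $\chi$ be a bounded Lipschitz function and $\eta>0$. For every sufficiently short interval $I$ around $r_0$, the average of $\chi(x_{t-p},\dots,x_{t+d-1})$ over $t/n\in I$ is, for large $n$, within $\eta$ in $L^1$ of $E\chi\{g(r_0)(\bar x_{-p},\dots,\bar x_{d-1})\}$.

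(b) $\sup_{\theta\in\C_n}|\theta-\theta_0|=O_p\{(n^{-1}\log n)^{1/2}\}$.
\end{lem}

\begin{proof}
(a) Grouping the terms of (\ref{volt}) by $k=k_1+\dots+k_l$ gives
$$\bar u_t^2=\sum_{k\geq0}V_{t,k},\qquad u_t^2=\sum_{k\geq0}V_{t,k}\,g^2\{(t-k)/n\},$$
where $V_{t,k}\geq0$ is stationary in $t$. Hence $|u_t|\leq C|\bar u_t|$, the two variables never have opposite signs, and for each $K$,
$$|u_t^2-g^2(r_0)\bar u_t^2|\leq\bar u_t^2\max_{k\leq K}|g^2\{(t-k)/n\}-g^2(r_0)|+C\sum_{k>K}V_{t,k}.$$
It follows that
\begin{equation}\label{approx}
\lim_{\delta\to0}\limsup_n\max_{|t/n-r_0|\leq\delta}E\min\{1,|u_t-g(r_0)\bar u_t|\}=0 .
\end{equation}
Write $x_t=\sum_{k\geq0}\varphi_ku_{t-k}$, where $\varphi_k$ decays geometrically. The logarithmic moment makes $\sum_k|\varphi_k\bar u_{t-k}|$ finite. This proves tightness and, on truncating the sum, (\ref{approx}) for $x_t-g(r_0)\bar x_t$. The ergodic theorem for $(\bar x_t)$ completes the proof.

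(b) Put
$$\Gamma_t=\frac{\ux_{t-1}\ux_{t-1}'}{(1+|\ux_{t-1}|)\cosh^2(|u_t|+|\ux_{t-1}|)} .$$
For $\theta=\theta_0+\rho e$ with $|e|=1$ and $\rho\geq0$, monotonicity of $\tanh$ and the mean value theorem give
\begin{equation}\label{mono}
e'\{M_n(\theta_0)-M_n(\theta)\}\geq\min(\rho,1)\,e'\Big(\sum_t\Gamma_t\Big)e .
\end{equation}
The matrix $\Gamma_t$ is positive semidefinite, and is a bounded Lipschitz function of $(x_{t-p},\dots,x_t)$. Its stationary expectation is positive definite. Indeed, a nontrivial linear combination of consecutive $\bar x_t$ is a nonzero multiple of some $\bar u_s$ plus a function of earlier values, so it does not vanish almost surely. By (a), the reciprocal of the smallest eigenvalue of $n^{-1}\sum_t\Gamma_t$ is $O_p(1)$. Also $M_n(\theta_0)=O_p(\sqrt n)$, because $u_t$ is conditionally symmetric. So the left side of (\ref{mono}) is $O_p\{(n\log n)^{1/2}\}$ uniformly on $\C_n$, which proves (b).
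\end{proof}

We now prove part (a) of the proposition. Split $\mathcal T_i$ into residue classes modulo $d_i$. Under $H_0(F)$, this writes $T_i(\theta_0)+\mu(\psi_i)$ as a convex combination of averages. Each average has at least $J_i$ independent terms, which lie in $[-1,1]$ and have means at most $\mu(\psi_i)$. Hoeffding's (1963) lemma and Jensen's inequality give $E\exp\{\lambda T_i(\theta_0)\}\leq\exp\{\lambda^2/(2J_i)\}$ for $\lambda>0$. Hence the $i$th inequality in (\ref{rule1}) holds at $\theta_0$ with probability at most $2^{-i-1}\upsilon$. Sum over $i$ and add (\ref{cover}).

For (b), note that $\M_d(F)$ is scale invariant. By Lemma \ref{L1}(b) there are $d$, $\psi\in\mathcal D_d$ and $\Delta>0$ with $E\psi\{g(r_0)(\bar u_1,\dots,\bar u_d)\}=\mu(\psi)+2\Delta$. Given $\eta>0$, Lemma \ref{L2}(a) yields an index $i$ such that $P\{T_i(\theta_0)>\Delta\}\geq1-\eta$ for large $n$. Since $\psi$ is bounded and Lipschitz, Lemma \ref{L2}(b) and tightness give $\sup_{\C_n}|T_i(\theta)-T_i(\theta_0)|=o_p(1)$. The threshold in (\ref{rule1}) tends to zero for this $i$. So the lower limit of the power is at least $1-\eta$.

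For (c), condition on $(\bar u_t)_{t\leq0}$. The initial values become constants. By Lemma \ref{L1}(c), the conditional law of the sample is a mixture of laws in $H_0(F)$. The conditional rejection probability is therefore at most $\upsilon$. \hfill$\square$

\subsection{Proof of Proposition \ref{P2}}

We work conditionally on $(\bar u_t)_{t\leq0}$. Whenever $(\bar u_t)$ is assumed to be a mixture, the past is chosen so that the conclusion of Lemma \ref{L1}(c) holds. For $t\geq1$,
$$\sigma_t^2=A_t+\sum_{k<t}b_k\bar u_{t-k}^2,$$
with finite constants $A_t\geq1$. Let $j$ be the smallest lag with $b_j>0$, so that $\sigma_{j+1}^2=A_{j+1}+b_j\bar u_1^2$.

\medskip
\noindent\textbf{Part (a).} Suppose that $(\bar u_t)$ is a $U$-mixture. For any function $Y\geq0$ of $(\bar u_2,\dots,\bar u_d)$ and any $0<r\leq R$,
\begin{equation}\label{uni}
R^{-1}E\big[Y\one\{R<|\bar u_1|\leq2R\}\big]\leq r^{-1}E\big[Y\one\{|\bar u_1|\leq r\}\big].
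\end{equation}
This holds because, given $H$, the variable $|\bar u_1|$ is uniform on $[0,H_1]$ and independent of $Y$.

Assume first that $\epsilon_t$ has all moments. Choose $R$ with $P(R<|\bar u_1|\leq2R)>0$, and take $r=R/2$ and $Y=\bar u_{j+1}^{2q}$. After cancelling $E\epsilon_t^{2q}$, (\ref{uni}) gives
$$(A_{j+1}+b_jR^2)^q\,P(R<|\bar u_1|\leq2R)\leq2(A_{j+1}+b_jR^2/4)^q .$$
This is false for large $q$.

Now assume that $E|\epsilon_t|<\infty$, and let $m$ be the largest lag with $b_m>0$. By the first case we may suppose that $\epsilon_t$ is unbounded. Since the law of $\sigma_1\epsilon_1$ is in $\M_1(U)$, the variable $|\epsilon_t|$ has a nonincreasing density, which is then positive on $(0,\infty)$. Its distribution function $G$ is concave, so $G(Cr)\leq CG(r)$ for $C\geq1$.

For each $R\geq1$, the pasts with $R\leq|\bar u_t|\leq2R$ for $1-m\leq t\leq0$ have positive probability. Fix one of them. Let
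$$\mathcal E=\{|\bar u_t|\leq1,\ 2\leq t\leq m\},\qquad Y=\one_{\mathcal E}|\bar u_{m+1}| ,$$
and write $\asymp$ for equality up to constants independent of $R$. Suppose that $|\bar u_1|\leq2R$. For $1\leq t\leq m$ we have $\sigma_t\asymp R$ as long as $|\bar u_s|\leq1$ for $2\leq s<t$, the lower bound coming from the term $b_m\bar u_{t-m}^2$. Hence $P(\mathcal E\mid\bar u_1)\asymp G(1/R)^{m-1}$. On $\mathcal E$ we have $\sigma_{m+1}\asymp1+|\bar u_1|$. Therefore
$$E(Y\mid\bar u_1)\asymp G(1/R)^{m-1}(1+|\bar u_1|)\qquad\text{for }|\bar u_1|\leq2R .$$
Moreover $P(R<|\bar u_1|\leq2R)\asymp1$, and $P(|\bar u_1|\leq\delta R)\leq G(C\delta)$ for $0<\delta<1$. With $r=\delta R$, (\ref{uni}) gives
$$1\leq C\,G(C\delta)\,\frac{1+\delta R}{\delta R}.$$
Letting $R\to\infty$ and then $\delta\to0$ gives a contradiction.

\medskip
\noindent\textbf{A necessary condition for $N$-mixtures.} Write the density of $\epsilon_t$ at $e$ as $\phi(e^2)$. The conditional density of $(\bar u_1,\dots,\bar u_d)$ at $u$ is $P(u_1^2,\dots,u_d^2)$, where
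$$P(v)=\prod_{t=1}^ds_t^{-1/2}\phi(v_t/s_t),\qquad s_t=s_t(v)=A_t+\sum_{k<t}b_kv_{t-k}.$$
This law belongs to $\M_d(N)$ if and only if
\begin{equation}\label{lap}
P(v)=\int e^{-\lambda'v}\,m(d\lambda),\qquad v\in(0,\infty)^d,
\end{equation}
for a positive measure $m$ on $(0,\infty)^d$. To see this, put $\lambda_t=1/(2H_t^2)$. The mixing law is $\prod_t(\pi/\lambda_t)^{1/2}m(d\lambda)$, which has mass one by Tonelli's theorem.

Suppose that $(\bar u_t)$ is an $N$-mixture, and that $\phi$ extends real-analytically to $(-c,\infty)$ for some $c>0$. Put $y_t=v_t+cs_t$. Then $P$ is real-analytic on the open convex set
$$\Omega_d=\{v\in\R^d:\ s_t>0,\ y_t>0\text{ for all }t\leq d\},$$
which contains $(0,\infty)^d$.

We use Landau's theorem: the Laplace transform of a positive measure on $\R$ is singular at each finite endpoint of its interval of convergence (Widder, 1941, Chapter II, Theorem 5b, applied to each half-line). Apply it along the line joining $(1,\dots,1)$ to any point of $\Omega_d$. Since $P$ has no singularity in $\Omega_d$, (\ref{lap}) holds on all of $\Omega_d$. By H\"older's inequality,
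\begin{equation}\label{convex}
\log P\text{ is finite and convex on }\Omega_d .
\end{equation}
In particular $P$ is bounded away from zero on bounded subsets of $\Omega_d$.

We claim that $s_t>0$ whenever $y_1,\dots,y_{t-1}>0$. This is clear for $t=1$. Suppose that it first fails for the index $t$, at a point $(v_1,\dots,v_{t-1})$. Take $d=t$, and move along the segment from $(1,\dots,1)$ to $(v_1,\dots,v_{t-1},1)$. The first $t-1$ factors of $P$ are bounded on this segment, and the segment stays in $\Omega_t$ until $s_t$ reaches zero. As it does so, the last factor $s_t^{-1/2}\phi(1/s_t)$ tends to zero, because $e\phi(e^2)\to0$ as $e\to\infty$ for an integrable nonincreasing density. This contradicts (\ref{convex}) and proves the claim.

The map $v\mapsto y$ is a triangular affine bijection. Substituting $v=y-cs$ in the definition of $s$ gives
$$s_t=\tilde A_t+\sum_{k<t}\pi_ky_{t-k},\qquad \sum_k\pi_kz^k=\frac{b(z)}{1+cb(z)},\qquad b(z)=\sum_kb_kz^k,$$
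as formal power series, with constants $\tilde A_t$. The claim shows that $\Omega_d=\{y\in(0,\infty)^d\}$ and that
\begin{equation}\label{pos}
\pi_k\geq0\quad\text{for all }k .
\end{equation}

\medskip
\noindent\textbf{Part (c).} A symmetric stable density with index above one is even and entire. So $\phi$ is entire, and (\ref{pos}) would hold for every $c$. But $\pi_{2j}=b_{2j}-cb_j^2$ is negative for large $c$.

\medskip
\noindent\textbf{Part (b).} Here $\phi(r)$ is proportional to $(c+r)^{-(\nu+1)/2}$ with $c=\nu-2$. Hence
\begin{equation}\label{student}
P=C\prod_{t=1}^ds_t^{\nu/2}\,y_t^{-(\nu+1)/2}.
\end{equation}

Suppose that $(\bar u_t)$ is an $N$-mixture. We have $\pi_j=b_j>0$. If another $\pi_k$ is positive, take the smallest such $k>j$ and put $d=k+1$. Fix $y_2=\dots=y_d=1$ and let $y_1\to\infty$. Then $s_{j+1}$ and $s_{k+1}$ grow linearly, and the other $s_t$ are positive constants. So
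$$\log P=\tfrac12(\nu-1)\log y_1+O(1).$$
A convex function of $y_1$ cannot tend to infinity at a logarithmic rate, and this contradicts (\ref{convex}). By (\ref{pos}), it follows that $b(z)/\{1+cb(z)\}=\alpha z^j$ with $\alpha=b_j$. That is,
$$b(z)=\frac{\alpha z^j}{1-\beta z^j},\qquad\beta=c\alpha .$$
Since $\sigma_t^2$ is finite and $(\bar u_t)$ is stationary and nonzero, $\beta<1$. This is (\ref{line}) with $\omega=1-\beta$.

Conversely, under (\ref{line}) we have $s_t=A_t$ for $t\leq j$ and $s_t=\omega+\alpha y_{t-j}$ for $t>j$. Then (\ref{student}) becomes
$$P=C\prod_{t\leq d-j}y_t^{-1/2}(\alpha+\omega/y_t)^{\nu/2}\prod_{t>d-j}y_t^{-(\nu+1)/2},$$
where $C$ depends on the past. A negative power of $y$ is the Laplace transform of a positive density on $(0,\infty)$. Moreover
$$(\alpha+\omega/y)^{\nu/2}=\alpha^{\nu/2}\exp\Big\{\frac\nu2\int_0^\infty e^{-\ell y}\,\frac{1-e^{-\omega\ell/\alpha}}{\ell}\,d\ell\Big\}$$
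is the Laplace transform of a positive measure on $[0,\infty)$, as is seen by expanding the exponential. So $P$ is the Laplace transform in $y$ of a positive measure on $(0,\infty)^d$. Each $y_t$ equals $v_t$ plus a constant plus a nonnegative combination of $v_1,\dots,v_{t-1}$, and (\ref{lap}) follows. Averaging over the past shows that $(\bar u_t)$ is an $N$-mixture.

\medskip
\noindent\textbf{Part (d).} Suppose that $(\bar u_1,\bar u_{j+1})$ has the law of $(H\zeta,H'\zeta')$. Then $H>0$, and $\log H+\log|\zeta|$ has the law of $\log\sigma_1+\log|\epsilon_1|$, where $\sigma_1$ is a constant. The characteristic function of $\log|\zeta|$ does not vanish near the origin. So that of $\log(H/\sigma_1)$ equals one near the origin, and $H=\sigma_1$. Thus $\bar u_1$ is independent of $\bar u_{j+1}$. But given $\bar u_1$, the law of $\log|\bar u_{j+1}|$ is that of $\log|\epsilon_1|$ shifted by $\frac12\log(A_{j+1}+b_j\bar u_1^2)$. Distinct shifts give distinct laws, so $|\epsilon_1|$ is constant, a contradiction. \hfill$\square$

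\subsection{Proof of Proposition \ref{P3}}

Let $c_k=\langle(f_a-\tau)_+\cos k\lambda\rangle$. Since $(f_a-\tau)_+-(\tau-f_a)_+=f_a-\tau$, we have $c_0=\tau/2$, $w_0=3c_0$, and $w_k=c_k-a_k$ for $k\geq1$. The two positive parts have zero product, so $c_0w_0+2\sum_{k\geq1}c_kw_k=0$. Parseval's identity for $\min(f_a,\tau)=f_a-(f_a-\tau)_+$ now gives
\begin{equation}\label{ident}
D^2=\tfrac32c_0^2+\sum_{k\geq1}(a_k-c_k)^2=\tfrac16w_0^2+\sum_{k\geq1}w_k^2=-\sum_{k\geq1}a_kw_k .
\end{equation}

Let $P_{n,a}$ be the alternative, and let $P_n$ be the same model with $a=0$. Under $P_n$ the variables $Z_t=u_t/g(t/n)$ are iid standard normal; extend them to all integers $t$. Put
$$\xi_t=(Z_t^2-1)/\sqrt2,\qquad\kappa_t=(Z_t^4-6Z_t^2+3)/\sqrt{24},\qquad a_*=\sum_ka_k/\sqrt2 .$$
The variables $\xi_t$, $\kappa_t$ and $\xi_s\xi_t$ $(s<t)$ are orthonormal. With $\delta_t=n^{-1/2}\sum_{k<t}a_kZ_{t-k}^2\,g^2\{(t-k)/n\}/g^2(t/n)$, we have
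\begin{align*}
\log\frac{dP_{n,a}}{dP_n}&=\frac12\sum_t\Big\{\frac{Z_t^2\delta_t}{1+\delta_t}-\log(1+\delta_t)\Big\}\\
&=\frac12\sum_t\{(Z_t^2-1)\delta_t-(Z_t^2-\tfrac12)\delta_t^2\}+O_p(n^{-1/2}).
\end{align*}
By dominated convergence, $\sum_tE(\delta_t-n^{-1/2}\sum_{k\geq1}a_kZ_{t-k}^2)^2\to0$. Martingale orthogonality and the ergodic theorem then give
\begin{equation}\label{lan}
\log\frac{dP_{n,a}}{dP_n}=S_n-\tfrac12\mathrm{Var}\,S_n+o_p(1),\qquad S_n=n^{-1/2}\sum_{t=1}^n\xi_t\Big(a_*+\sum_ka_k\xi_{t-k}\Big).
\end{equation}
The variable $S_n$ is jointly asymptotically normal with any normalized sum of a centered square integrable function of consecutive blocks of $(Z_t)$. This follows by truncating the sum over $k$ and using the central limit theorem for finitely dependent sequences.

\medskip
\noindent\textbf{Part (a).} Cut the sample into blocks of length $L$. The matrix $(2c_{|s-t|})_{s,t\leq L}$ is positive semidefinite. On each complete block, draw independently a bounded centered vector $(\eta_t)$ with this covariance, and put
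$$h_t^2=g^2(t/n)\{1+n^{-1/4}\eta_t+n^{-1/2}\sqrt2\,a_*\}.$$
On the last incomplete block put $h_t=g(t/n)$. Let $Q_n$ be the resulting mixture of laws in $H_0(N)$, with the same $\theta_0$ and initial values as $P_n$.

By the generating function of the Hermite polynomials, the likelihood ratio of $\mathcal N(0,1+\delta)$ to $\mathcal N(0,1)$ at $Z_t$ is
$$1+\delta\xi_t/\sqrt2+\delta^2\sqrt{24}\,\kappa_t/8+O_{L^2}(|\delta|^3).$$
Multiply over a block and average over $\eta$. The likelihood ratio of the block is
$$1+n^{-1/2}\Big\{a_*\sum_t\xi_t+\sum_{s<t}c_{t-s}\xi_s\xi_t+\sqrt{3/2}\,c_0\sum_t\kappa_t\Big\}+O_{L^2}(n^{-3/4}),$$
and the remainder is centered. Let $S_n'$ be the sum of the middle terms over the blocks. The blocks are iid, so $\log(dQ_n/dP_n)=S_n'-\frac12\mathrm{Var}\,S_n'+o_p(1)$. By orthonormality, $\mathrm{Var}(S_n-S_n')$ tends to
\begin{equation}\label{DL}
D_L^2=\tfrac32c_0^2+\sum_{k\geq1}\{(1-k/L)_+(a_k-c_k)^2+\min(k/L,1)a_k^2\}.
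\end{equation}
By Le Cam's third lemma (van der Vaart, 1998, Chapter 6), $\log(dP_{n,a}/dQ_n)$ converges in law under $Q_n$ to $\mathcal N(-D_L^2/2,D_L^2)$. The tests have asymptotic size at most $\upsilon$ under $Q_n$. The Neyman--Pearson lemma therefore bounds their limiting power by $\Phi(D_L-z_\upsilon)$. Finally $D_L\to D$ as $L\to\infty$, by (\ref{ident}). The same bound holds for any positive semidefinite square summable sequence $(c_k)$.

\medskip
\noindent\textbf{Part (b), level.} Under $H_0(N)$, condition on the first $K$ values of a block. If $\hat h>0$, put $q_t=\exp\{-\gamma^2h_t^2/(2\hat h^2)\}$ for the last $L$ values. Then $E\cos(\gamma u_t/\hat h)=q_t$ and $E\cos(\sqrt2\gamma u_t/\hat h)=q_t^2$. So the conditional mean of $\psi$ is $-q'Wq\leq0$. It is zero if the $h_t$ are equal, because $W\one=0$.

The variables $X_j=X_j(\theta_0)$ are thus independent and uniformly bounded, with nonpositive means. Let $V=\sum_j\mathrm{Var}\,X_j$. By Chebyshev's inequality, $\sum_jX_j^2\geq V-J^{3/4}/2$ outside an event of probability $O(J^{-1/2})$. Off this event, (\ref{rule2}) at $\theta_0$ implies
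$$\sum_j(X_j-EX_j)>z_\upsilon(V+J^{3/4}/2)^{1/2}.$$
If $V\geq J^{1/2}$, this has probability at most $\upsilon+O(J^{-1/4})$ by the Berry--Esseen theorem. Otherwise it has probability $O(J^{-1/4})$ by Chebyshev's inequality. These bounds are uniform over $H_0(N)$, and (\ref{cover}) completes the argument.

\medskip
\noindent\textbf{Part (b), power.} We first show that under $P_n$, uniformly over $\theta\in\C_n$,
\begin{equation}\label{plug}
\sum_j\{X_j(\theta)-X_j\}=o_p(\sqrt n),\qquad\sum_j\{X_j^2(\theta)-X_j^2\}=o_p(n).
\end{equation}
By Lemma \ref{L2}(b) we may restrict to $|\theta-\theta_0|\leq n^{-1/2}\log n$. Let $\mathcal E$ be the event that $\max_t|u_t|\leq\log n$ and that $\hat h\geq n^{-1/20}$ in every block. It depends only on $(|u_t|)$, and $P_n(\mathcal E)\to1$ because $K>20$. On $\mathcal E$ we have $\max_t|x_t|\leq C\log n$, and $\hat h$ stays above $n^{-1/20}/2$ for the values of $\theta$ considered. The first and second derivatives of $\psi$ are then $O(n^{1/10}\log n)$ and $O(n^{1/5}\log^2n)$. This gives the second statement of (\ref{plug}), and also
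$$\sum_j\{X_j(\theta)-X_j\}=-(\theta-\theta_0)'\sum_t\dot\psi_t\,\ux_{t-1}+O(n^{1/5}\log^6n).$$
Here $\dot\psi_t$ is the derivative with respect to $u_t$ of the term whose block contains $t$. As $\psi$ is even in each argument, $\dot\psi_t$ is the sign of $u_t$ times a function of the absolute values. Given all the absolute values, the $\dot\psi_t\ux_{t-1}$ are therefore martingale differences. Their sum is $O_p(n^{3/5}\log^2n)$, which proves (\ref{plug}). By (\ref{lan}) and contiguity, (\ref{plug}) also holds under $P_{n,a}$.

Let $\psi_j$ be the value of $\psi$ on the $j$th block of $(Z_t)$. These variables are iid and centered. The function $\psi$ is scale invariant, and $g$ varies by $O(1/n)$ on all but a bounded number of blocks. On such blocks $EX_j=O(1/n)$ and $E(X_j-\psi_j)^2\to0$ uniformly. So $X_j$ may be replaced by $\psi_j$ in (\ref{rule2}). In the covariance of $\psi_j$ with $S_n$, only the terms of $S_n$ with all indices in block $j$ contribute. By Le Cam's third lemma, the lower limit of the power is at least $\Phi(\Delta-z_\upsilon)$, where
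$$\Delta=\frac{E(\psi_1S)}{\{(K+L)E\psi_1^2\}^{1/2}},\qquad S=a_*\sum_t\xi_t+\sum_{s<t}a_{t-s}\xi_s\xi_t ,$$
and the sums run over the first block. Note that $\Delta$ does not depend on $g$ or $\theta_0$.

Expand the cosines in $\psi_1$. Since $W\one=0$, the terms of order $1$ and $\gamma^2$ cancel, and
$$\psi_1=\gamma^4\hat h^{-4}Y+O\Big(\gamma^6\hat h^{-6}\sum_tZ_t^6\Big),$$
where, with sums over the last $L$ values of the block,
$$Y=-\frac14\Big\{\sum_{s\neq t}W_{st}Z_s^2Z_t^2+\frac13\sum_tW_{tt}Z_t^4\Big\}=-\sum_{s<t}W_{st}\xi_s\xi_t-\frac1{\sqrt6}\sum_tW_{tt}\kappa_t .$$
The variable $Y$ is independent of $\hat h$, and $E\hat h^{-12}<\infty$. Hence, as $\gamma\to0$,
$$\Delta\to\frac{E\hat h^{-4}}{(E\hat h^{-8})^{1/2}}\cdot\frac{-\sum_{s<t}W_{st}a_{t-s}}{\{(K+L)(\sum_{s<t}W_{st}^2+\frac16\sum_tW_{tt}^2)\}^{1/2}} .$$
The matrix $W-(w_{|s-t|})$ is a sum of two matrices of rank at most one, each with norm at most $\sup(\tau-f_a)_+$. Its Frobenius norm is thus bounded in $L$. By (\ref{ident}), the second factor above tends to $D$ as $L\to\infty$. The first factor tends to one as $K\to\infty$, since $K\hat h^2$ has a $\chi^2_K$ law. Choosing $K$, then $L$, then $\gamma$ completes the proof. \hfill$\square$

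\subsection{Proof of Proposition \ref{P4}}

Write $\alpha=c/\log n$.

\medskip
\noindent\textbf{Part (a).} We construct an element of $\M_n(U)$ whose total variation distance from the law of $(u_1,\dots,u_n)$ tends to zero. This implies the result. Put $v_t=u_t^2$, $w_t=\alpha v_t$ and $e_t=\alpha\epsilon_t^2$, all equal to zero for $t\leq0$. Then $w_t=e_t(1+w_{t-1})$. Let $\Theta_t=w_{t+1}(1+w_{t-1})$.

Fix $\rho\in(2c,1)$ and an integer $K$. A sum of $K+1$ consecutive $e_t$ exceeds $\rho$ with probability at most $n^{-\rho/(2c)+o(1)}=o(1/n)$. So with probability tending to one, none of these sums exceeds $\rho$. On this event, with $y=e_{t-1}+\dots+e_{t-K+1}$,
$$1+w_{t-1}=1+e_{t-1}+e_{t-1}e_{t-2}+\dots\leq(1-y)^{-1}+\rho^K/(1-\rho).$$
Since $e_{t+1}+e_t+y\leq\rho$, it follows that
$$\Theta_t=e_{t+1}\{1+e_t(1+w_{t-1})\}(1+w_{t-1})\leq\frac{e_{t+1}}{1-y-e_t}+C\rho^K\leq\rho+C\rho^K ,$$
where $C$ depends only on $\rho$. Take $K$ large. There is then $\eta\in(0,1/3)$ such that, with probability tending to one,
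\begin{equation}\label{good}
\max_{0\leq t<n}\Theta_t\leq1-3\eta,\qquad\text{and hence}\quad\max_{t\leq n}w_t\leq1 .
\end{equation}

Let $\Xi_t=\Theta_t+\eta w_t$. Let $\chi$ be a smooth nondecreasing function that vanishes on $(-\infty,1-2\eta]$ and satisfies $\chi'\geq1/\eta$ on $[1-\eta,\infty)$. The density of $(u_t)$ is
$$P(v)=\prod_{t=1}^n\{2\pi(1+w_{t-1})\}^{-1/2}\exp\Big\{-\frac{v_t}{2(1+w_{t-1})}\Big\}.$$
Define
$$\tilde P(v)=P(v)\exp\Big\{-\alpha^{-1}\sum_{t=1}^{n-1}\chi(\Xi_t)\Big\}$$
on the box $[0,1/\alpha]^n$, and $\tilde P=0$ outside it. Then $\tilde P\leq P$, with equality on (\ref{good}). After normalization, $\tilde P$ is thus within $o(1)$ of $P$ in total variation.

For $B\subset\{1,\dots,n\}$ let $\partial_B=\prod_{t\in B}\partial/\partial v_t$ and $m_B=(-1)^{|B|}\partial_B\log\tilde P$. Each $\Xi_s$ is nondecreasing in every $w_t$. So on the box, for $t<n$,
$$m_{\{t\}}\geq\frac{1-\Theta_t}{2(1+w_{t-1})}+\eta\chi'(\Xi_t).$$
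If $\Xi_t\leq1-\eta$, the first term is at least $\eta/4$. Otherwise the first term is at least $-1/2$ and the second is at least one. Also $m_{\{n\}}\geq1/4$. Thus $m_{\{t\}}\geq\eta/4$ for all $t$.

Apart from terms involving a single coordinate, $\log\tilde P$ is a sum of terms of the form $\alpha^{-1}$ times a fixed smooth function of at most three consecutive $w_t$. Hence for $|B|\geq2$ we have $|m_B|\leq C\alpha$, and $m_B=0$ unless $B$ lies within three consecutive indices. At most seven such sets contain a given $t$.

Put $Z_S=(-1)^{|S|}\partial_S\tilde P/\tilde P$, with $Z_\emptyset=1$. For $t\in S$, Leibniz's rule gives
$$Z_S=\sum_{B:\ t\in B\subset S}m_BZ_{S\setminus B}.$$
We show by induction on $|S|$ that $Z_S\geq(\eta/8)Z_{S\setminus\{t\}}>0$ for all $t\in S$. For $|B|\in\{2,3\}$, the induction hypothesis gives $0<Z_{S\setminus B}\leq(8/\eta)^2Z_{S\setminus\{t\}}$. Hence
$$Z_S\geq\{\eta/4-7C\alpha(8/\eta)^2\}Z_{S\setminus\{t\}}\geq(\eta/8)Z_{S\setminus\{t\}}$$
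for large $n$, as required.

The fundamental theorem of calculus in each coordinate gives, on the box,
$$\tilde P(v)=\sum_S\int\one\{v_t\leq z_t\leq1/\alpha,\ t\in S\}\,(-1)^{|S|}\partial_S\tilde P(z)\,dz_S ,$$
where $z_t=1/\alpha$ for $t\notin S$. All the integrands are nonnegative. As a function of $u$, $\tilde P$ is therefore a positive combination of indicators of boxes $\prod_t[-\sqrt{z_t},\sqrt{z_t}]$. Its normalization belongs to $\M_n(U)$.

\medskip
\noindent\textbf{Part (b).} Under $H_0(U)$ the pairs $(u_{2j-1},u_{2j})$ are independent, and each is at least as likely to be counted in $N_0(\theta_0)$ as in $N_1(\theta_0)$. Given the set of counted pairs, $N_1(\theta_0)-N_0(\theta_0)$ is a sum of independent signs with nonpositive means. By Hoeffding's inequality, $\theta_0$ is discarded with probability at most $\upsilon/2$. Adding (\ref{cover}) gives the level.

Under the alternative, $\max_{1\leq t\leq n}E|u_t-\epsilon_t|\to0$, and the eighth moments of $u_t$ are bounded for large $n$. The proof of Lemma \ref{L2} applies with $\bar u_t=\epsilon_t$, and $\max_t|x_t|=O_p(n^{1/8})$. So with probability tending to one, $|u_t(\theta)-u_t|\leq n^{-1/3}$ for all $t$ and all $\theta\in\C_n$. On this event $N_1(\theta)\geq N_1^-$ and $N_0(\theta)\leq N_0^+$. Here $N_1^-$ and $N_0^+$ are computed from $(u_t)$, after respectively shrinking and enlarging the defining intervals by $n^{-1/3}$.

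Put $p_n=P(\epsilon_t^2>R_n)$, so that $np_n\to\infty$. We have $\alpha R_n\to2c$ and $\alpha^2R_n\to0$. By Mills' ratio, uniformly for $|u|\leq2$,
$$P\big(|u_{2j}|>\sqrt{R_n}\pm n^{-1/3}\,\big|\,u_{2j-1}=u\big)=p_n\,e^{cu^2}\{1+o(1)\}.$$
Given the past, $u_{2j-1}$ is normal with a variance that is at least one and tends to one in mean, uniformly in $j$. The sums of the conditional probabilities of the events counted in $N_0^+$ and $N_1^-$ are therefore $(np_n/2)\{I_i+o_p(1)\}$, for $i=0$ and $i=1$ respectively, where
$$I_i=\sqrt{2/\pi}\int_i^{i+1}e^{(c-1/2)u^2}du .$$
Each count differs from this sum by a martingale with variance $O(np_n)$. Hence $2N_0^+/(np_n)\to I_0$ and $2N_1^-/(np_n)\to I_1$ in probability. If $c>1/2$ then $I_1>I_0$. So (\ref{rule3}) holds for all $\theta\in\C_n$ with probability tending to one. \hfill$\square$

\end{document}
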